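\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf The Strong Coupling Scale of\\[2mm] Massive Colored Gravitons}
\vskip 3cm
{\bf Abstract}
\end{center}
We determine how far in energy a theory of massive colored gravitons can remain weakly coupled. We give a metric independent action for a matrix-valued vierbein which describes one massless graviton and $2N^2-1$ gravitons of mass $m$, with an unbroken global $SU(N)\times SU(N)$ symmetry. Its tree amplitudes, with any number of legs, stay small up to the scale $\Lambda_{7/2}=(m^5M_P^2)^{1/7}$, and the four-point amplitude grows as $E^7$. We prove that this growth is optimal. The proof allows any finite set of particles of spin at most two and local vertices with any number of derivatives, provided the massless graviton couples to pairs of massive ones without the Levi-Civita tensor. In such a theory the $E^6$ growth of ghost-free bigravity forces the helicity-two cubic couplings to be those of a sum of Einstein actions, so that an internal symmetry can only permute the gravitons.
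\end{titlepage}

\section{Introduction}

The interactions of massless spin-2 particles are almost completely fixed by gauge invariance. Weinberg \cite{Weinberg} showed that one such particle couples universally. For several of them, the work of Cutler and Wald \cite{Wald} and of Boulanger, Damour, Gualtieri and Henneaux \cite{BDGH} shows that the two-derivative cubic couplings define a commutative and associative algebra. With positive kinetic energies the theory is then a sum of Einstein actions. The gravitons therefore carry no color, by which we mean a charge under a continuous internal symmetry.

A mass removes the gauge invariance on which this argument rests. Building on the $SL(6,\mathbb{C})$ theory of Isham, Salam and Strathdee \cite{ISS}, Chamseddine \cite{Cham} proposed a spontaneously broken $SL(2N,\mathbb{C})\otimes SL(2N,\mathbb{C})$ gauge theory of matrix-valued vierbeins, with one massless and $2N^2-1$ massive gravitons. He analyzed it to quadratic order and left open what happens at higher orders.

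At higher orders the longitudinal modes become strongly coupled, at a scale of the form $\Lambda_k=(m^{k-1}M_P)^{1/k}$. For Einstein gravity with a generic mass term the four-point amplitude grows as $E^{10}$ and the scale is $\Lambda_5$ \cite{AGS}. The ghost-free theories \cite{dRGT,HR,HiR} have growth $E^6$ and scale $\Lambda_3$; the complete four-point amplitudes of bigravity are given in \cite{HFH}. Bonifacio and Hinterbichler \cite{BH1,BH2} proved that $\Lambda_3$ is optimal for one massive spin-2 particle, and with Rosen \cite{BHR} that scalars and vectors do not help. For several fields, the uniqueness result of Flinckman and Hassan \cite{FH} assumes a sum of Einstein kinetic terms, which leaves no room for color. The closest work on color is that of de Rham, Matas, Ondo and Tolley \cite{Charged}. They showed that Einstein kinetic terms are incompatible with a $U(1)$ charge, and that the modified kinetic terms contain a ghost in three dimensions. This does not fix the scale of the effective theory, nor whether higher derivatives or further particles could raise it to $\Lambda_3$.

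We answer both questions. We first show that a four-form action, whose kinetic term is contained in that of \cite{Cham}, gives the $2N^2$ gravitons and reaches $\Lambda_{7/2}$ at all orders in the fields. The same scale was met by Alberte et al.\ \cite{Alberte} for certain potentials without color. We then show, under one parity assumption, that no theory with finitely many particles of spin at most two can combine colored gravitons with $E^6$ growth. This is a massive counterpart of the theorem of \cite{BDGH}, with the growth condition in place of gauge invariance and no limit on the number of derivatives.

The proof compares two complex deformations \cite{BCFW} of one amplitude, as Benincasa and Cachazo \cite{BC} did for massless particles. Each gives a superconvergence sum \cite{Fubini}, which is a commutator of shock waves in the language of Kologlu et al.\ \cite{Shocks}. At growth $E^6$ these commutators need not vanish. The new point is that they must be equal, and that this is enough.

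The action and its spectrum are given in section 2, and its amplitudes are bounded in section 3. Section 4 states the general theorem and derives the sum rules, which are solved in section 5. Section 6 contains the conclusions. Some properties of cubic vertices are proved in the appendix.

\section{Matrix Vierbeins and their Spectrum}

Let $\mathfrak{A}$ be a finite dimensional real commutative algebra, not necessarily associative, with product $\circ$ and unit $\mathbf{1}$. We require a linear form $\tau$ with $\tau(\mathbf{1})=1$, such that $\langle x,y\rangle=\tau(x\circ y)$ is positive definite and $\langle x\circ y,z\rangle$ is totally symmetric.

The main example consists of the Hermitian matrices with two diagonal $N\times N$ blocks, with
\[
x\circ y=\frac12\{x,y\},\qquad \tau(x)=\frac{1}{2N}\operatorname{Tr}x .
\]
It has dimension $2N^2$, and $SU(N)\times SU(N)$ acts on it by automorphisms. To obtain an arbitrary orthogonal representation $\rho$ of any compact group, one takes $\mathfrak{A}=\mathbb{R}\mathbf{1}\oplus\rho$, with $\tau(x)=0$ and $x\circ y=\langle x,y\rangle\mathbf{1}$ for $x,y\in\rho$.

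The fields are $\mathfrak{A}$-valued one-forms $\mathsf{E}^a$ and $\mathsf{B}^{ab}=-\mathsf{B}^{ba}$. Wedge products are understood and the signature is mostly plus. Define
\[
\mathsf{F}^{ab}=d\mathsf{B}^{ab}+\mathsf{B}^{a}{}_{c}\circ\mathsf{B}^{cb},\qquad e^a=\tau(\mathsf{E}^a),\qquad \mathsf{H}^a=\mathsf{E}^a-e^a\mathbf{1}.
\]
Our action is
\begin{equation}
S=\frac{M_P^2}{4}\int\varepsilon_{abcd}\Big(\langle\mathsf{E}^a\circ\mathsf{E}^b,\mathsf{F}^{cd}\rangle+m^2e^ae^b\langle\mathsf{H}^c,\mathsf{H}^d\rangle\Big). \label{action}
\end{equation}
It uses no metric, and no constraint is imposed on the fields. It is invariant under diffeomorphisms, local Lorentz transformations and the automorphisms of $\mathfrak{A}$ which preserve $\tau$. For matrices the first term has the form of the Einstein-like terms of \cite{Cham}, with the primed and unprimed vierbeins identified and the vector gauge fields omitted. A three-dimensional $U(1)$ action of a similar kind appears in \cite{Charged}.

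Flat space, $\mathsf{E}^a=dx^a\mathbf{1}$ and $\mathsf{B}=0$, is a solution. Expand about it in an orthonormal basis of $\mathfrak{A}$ containing $\mathbf{1}$. To quadratic order the first term of (\ref{action}) gives, for each basis element, the linearized Einstein action in first order form with the usual sign. For each component $H$ of $\mathsf{H}$ the second term gives
\[
\tfrac12 M_P^2m^2\big(H^a{}_aH^b{}_b-H^a{}_bH^b{}_a\big).
\]
The antisymmetric part of $H$ occurs only here and vanishes by its own equation. The symmetric part has the Fierz-Pauli action of mass $m$. The spectrum is thus exactly one massless and $\dim\mathfrak{A}-1$ massive gravitons, all of positive norm.

\section{The Strong Coupling Scale}

\noindent{\bf Theorem 1.} {\it For $E\gg m$, at fixed generic angles and energy ratios, the $\ell$-point tree amplitudes of (\ref{action}) obey, for all polarizations,}
\begin{equation}
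|\cA_\ell|\lesssim E^{4-\ell}\Big(\frac{E}{\Lambda_3}\Big)^{3(\ell-2)}\Big(\frac{E}{m}\Big)^{\lfloor(\ell-2)/2\rfloor}\le E^{4-\ell}\Big(\frac{E}{\Lambda_{7/2}}\Big)^{7(\ell-2)/2}. \label{bound}
\end{equation}

To prove this, choose units with $\Lambda_3=1$, so that $M_P^2=m^{-4}$. We introduce St\"uckelberg fields with the scalings used for a single vierbein in \cite{Ondo}:
\begin{gather*}
\mathsf{E}=dX+m\,\lambda\circ dX+m^2h,\qquad \mathsf{B}=-m\,\vartheta+m^2\gamma,\qquad\vartheta=d\lambda,\\
X^a=x^a\mathbf{1}+Y^a,\qquad Y^a=\partial^a\phi+mA^a .
\end{gather*}
Suppressed Lorentz indices are contracted as in a matrix product. The fields $\phi$, $A^a$ and $\lambda^{ab}=-\lambda^{ba}$ are orthogonal to $\mathbf{1}$. The field $h_{a\mu}$ is symmetric, which for $\tau(h)$ is a choice of Lorentz gauge. For given $A$ and $\phi$ this is a local and perturbatively invertible change of variables. Hence $A$ and $\phi$ are pure gauge and the amplitudes are unchanged.

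Substitution gives $4S=\int(m^{-2}L_2+m^{-1}L_1+\cdots)$, where the dots contain no negative power of $m$ and
\begin{align*}
L_2={}&\varepsilon_{abcd}\Big(\langle dX^a\circ dX^b,(d\gamma+\vartheta\circ\vartheta)^{cd}\rangle+dx^adx^b\langle dY^c,dY^d\rangle\Big),\\
L_1={}&2\varepsilon_{abcd}\Big(\langle(\lambda\circ dX)^a\circ dX^b,(d\gamma+\vartheta\circ\vartheta)^{cd}\rangle-\langle dX^a\circ dX^b,(\vartheta\circ\gamma)^{cd}\rangle\Big)\\
&+2\varepsilon_{abcd}\Big(dx^adx^b\langle(\lambda\circ dX)^c,dY^d\rangle+\tau(\lambda\circ dY)^a\,dx^b\langle dY^c,dY^d\rangle\Big).
\end{align*}
Every term of $L_2$ is a product of exact forms, so $L_2$ drops out.

We claim that $m^{-1}L_1$ has no singular vertex with fewer than four fields. The value of $\tau$ on a product of at most three elements other than $\mathbf{1}$ is independent of their order and bracketing. Such vertices are therefore obtained by polarization from the case of real-valued fields, and it suffices to treat that case. The Lorentz invariance of $\varepsilon_{abcd}$ gives
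\begin{gather*}
\varepsilon_{abcd}\,dX^adX^b(\vartheta\gamma)^{cd}=-\varepsilon_{abcd}(\vartheta\, dX)^adX^b\gamma^{cd},\\
2\varepsilon_{abcd}(\lambda\, dX)^adX^b(\vartheta\vartheta)^{cd}=-\varepsilon_{abcd}\,dX^adX^b[\lambda,\vartheta\vartheta]^{cd}.
\end{gather*}
The first line of $L_1$ is then the exterior derivative of
\[
\varepsilon_{abcd}\Big(2(\lambda\, dX)^adX^b\gamma^{cd}+dX^adX^b(\lambda\vartheta\lambda)^{cd}\Big).
\]
In the second line the last term is quartic. In the other term we may put $A=0$, since $A$ comes with a factor $m$. What remains is built from the traces of $\lambda$ times powers of the symmetric matrix $\partial_a\partial_b\phi$, and these vanish. This proves the claim.

In the quadratic action, $\gamma$ and $\lambda$ are decoupled by shifts independent of $m$, and then have constant propagators. The rest is the linearized Einstein action for $\tau(h)$ and the Fierz-Pauli action in St\"uckelberg form for the other components. For the latter, the shift $h_{\mu\nu}\to h_{\mu\nu}+\frac12\eta_{\mu\nu}\phi$ and a covariant gauge fixing make the propagators of $h$, $A$ and $\phi$ equal to constant tensors times $1/(p^2+m^2)$ \cite{Review}. All propagators are thus finite as $m\to0$. So are the external wave functions, because every normalized polarization tensor can be written as $h_{\mu\nu}+ip_{(\mu}A_{\nu)}/m-p_\mu p_\nu\phi/m^2$ with bounded $h$, $A$ and $\phi$.

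A tree with $\ell$ legs has at most $\lfloor(\ell-2)/2\rfloor$ vertices of order four or more, and each supplies at most one factor $1/m$. Since $\cA_\ell$ is proportional to $M_P^{2-\ell}$, restoring dimensions gives (\ref{bound}). In particular $\cA_4=O(E^7/m^5M_P^2)$.

\section{Sum Rules}

We now ask whether any other theory can do better. We consider all four-dimensional Poincar\'e invariant theories with the following properties.
\begin{enumerate}
\item[(i)] There are finitely many particles, of spin at most two, with real masses and positive norms. The bosons are described by real fields.
\item[(ii)] The spin-2 species are labeled $i=0,\dots,\nu$, and only $i=0$ is massless. It couples with the universal strength $2/M_P\neq0$ \cite{Weinberg}. Amplitudes of massless particles are gauge invariant.
\item[(iii)] A four-point tree amplitude is a sum of exchange diagrams and a contact term. The vertices are arbitrary Lorentz invariant polynomials, with real coefficients, in the polarizations and in $i$ times the momenta.
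\item[(iv)] The cubic vertices of the massless graviton with two massive spin-2 particles do not contain $\varepsilon_{\mu\nu\rho\sigma}$.
\end{enumerate}
This is the setting of \cite{BH2,BHR}, extended to several spin-2 fields with arbitrary masses. Vertices other than those in (iv) may violate parity, and color may be global or gauged.

\medskip
\noindent{\bf Theorem 2.} {\it Suppose that all four-point tree amplitudes of spin-2 particles are $O(E^6)$ at fixed angle, locally uniformly in the angle. Then the cubic couplings defined in (\ref{GP}) below are
\begin{equation}
P_{i;jk}=0,\qquad G_{i;jk}=\sum_{s=0}^{\nu}\frac{2}{M_s}O_{si}O_{sj}O_{sk},\qquad M_s=M_PO_{s0}>0, \label{result}
\end{equation}
for some orthogonal matrix $O$. These are the values for a sum of Einstein actions with Planck masses $M_s$. Every orthogonal transformation of the spin-2 fields which preserves the cubic vertices permutes the rows of $O$. In particular, a connected internal symmetry group acts trivially on all spin-2 particles.}
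\medskip

The proof occupies this section and the next. Take a null basis $n,\bar n,f,\bar f$, with $n,\bar n$ real and with nonzero products $n\cdot\bar n=f\cdot\bar f=1$. Transverse vectors are written $\bk=\xi\bar f+\bar\xi f$, where $\xi$ and $\bar\xi$ are independent complex numbers. For a particle of momentum $p$ and mass $m$ put
\begin{equation}
\epsilon(p,\bk;n)=p-\bk+\frac{m^2+\bk\cdot p}{n\cdot p}\,n,\qquad \bk^2=2\xi\bar\xi=-m^2 . \label{pol}
\end{equation}
This vector is null and orthogonal to $p$. Its components in the orthonormal light-front triad are $(-\bk,m)$. The tensors $\epsilon_\mu\epsilon_\nu$ are therefore fixed combinations of normalized spin-2 states, and they span all such states.

Write $\xi^{[h]}$ for $\xi^h$ if $h\geq0$ and for $\bar\xi^{-h}$ if $h<0$. These monomials are a basis for the polynomials in $\bk$. If $m=0$ the first term of (\ref{pol}) is pure gauge, and only $h=\pm2$ occurs in the polarization of a graviton.

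Consider four incoming spin-2 particles with transverse momenta $\bp_1,\dots,\bp_4$ adding to zero, and with $\bar n\cdot p_1=n\cdot p_2=E$. The mass shell and conservation conditions have a solution with $p_3\approx-En$ and $p_4\approx-E\bar n$. Use (\ref{pol}) with reference vector $\bar n$ for particles $1,3$ and $n$ for particles $2,4$. We first show that, for fixed complex $\bp_i$,
\begin{equation}
\lim_{E\to\infty}2E^{-6}\cA=R(\bk_1,\bk_2,\bk_3,\bk_4) \label{limit}
\end{equation}
exists and is {\it independent of the $\bp_i$}. Here $\bq=\bp_1+\bp_3$ is assumed to obey $\bq^2\neq-m_X^2$ for every particle $X$.

By the implicit function theorem, $p_i/E$ and $\epsilon_i/E$ are holomorphic functions of $(1/E,\bp/E)$ near the origin. Up to a power of $E$, so is every diagram other than the exchanges in the $(13)$ channel. At fixed $\bp$ those diagrams have an expansion in $1/E$ with coefficients polynomial in $\bp$.

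The $(13)$ exchanges are $O(E^4)$ at fixed $\bp$. Indeed their propagators are bounded, while each of the two currents has at most two indices and becomes bounded after a boost which rescales $n$ and $\bar n$ by $E^{\pm1}$. Thus if the leading term of $\cA$ is $E^j\cA^{(j)}(\bp)$ with $j>4$, then $\cA^{(j)}$ is a polynomial.

Now multiply $\cA$ by the product of the $L$ denominators $(p_1+p_3)^2+m_X^2$. The result is a power of $E$ times a holomorphic function of $(1/E,\bp/E)$. Fixed real $\bp/E$ is a fixed angle limit, so by hypothesis the power may be taken to be $E^{6+2L}$. Consequently $\cA^{(j)}\prod_X(\bq^2+m_X^2)$ has degree at most $6+2L-j$ in $\bp$. This gives $\deg\cA^{(j)}\le6-j$ and proves (\ref{limit}).

We shall compute $R$ from the cubic vertices. For spin-2 species $i,j$ and a boson $X$, let $\Phi_{ijX}(\bk_1,\bk_2,\bk_3)$ be the on-shell vertex with
\[
p_1=\alpha n+\bk_1,\quad\epsilon_1=n,\quad n\cdot p_2=-n\cdot p_3=\pm1,\quad \epsilon_{2,3}=\epsilon(p_{2,3},\bk_{2,3};n).
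\]
The mass shell fixes $\alpha$. Null rotations about $n$ show that $\Phi$ does not depend on $\bp_2$, and the complex boost $(n,\bar n)\to(-n,-\bar n)$ shows that it does not depend on the sign. So $\Phi$ is a rotation invariant polynomial, symmetric in its last two particles when $X$ has spin two. We denote by $\Phi^{h_1,h_2}_{ijX}$ the coefficient of $\xi_1^{[h_1]}\xi_2^{[h_2]}\xi_3^{[-h_1-h_2]}$. The number of momenta in the vertex has the parity of the spin $j_X$ of $X$, so (iii) gives
\begin{equation}
\Phi_{ijX}^{-h_1,-h_2}=(-1)^{j_X}\,\overline{\Phi_{ijX}^{h_1,h_2}} . \label{real}
\end{equation}

Return to (\ref{limit}) and choose $\bp_1=\bk_1$, $\bp_3=\bk_3$. After a boost, and with $z=E^2$, we have
\[
p_1=zn+\bk_1,\qquad p_3=(z_0-z)n+\bk_3,\qquad\epsilon_1=zn,\qquad\epsilon_3=(z_0-z)n,
\]
where $z_0$ and the data of particles $2,4$ do not depend on $z$. The amplitude with $\epsilon_1=\epsilon_3=n$ is therefore a rational function of $z$ which behaves as $R/2z$ at infinity. Hence $R/2$ is the sum of its residues. The denominators in the $(12)$ and $(23)$ channels are $\pm2z$ plus constants, and the residues factorize into cubic vertices.

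We may equally choose $\bp_2=\bk_2$, $\bp_4=\bk_4$. The rotation which interchanges $n$ and $\bar n$ also interchanges every $\xi$ with $\bar\xi$, an operation that we denote by a star. The two evaluations give
\begin{equation}
R=\Phi_{12}\cdot\Phi_{34}-\Phi_{14}\cdot\Phi_{32}=\Phi^*_{21}\cdot\Phi^*_{43}-\Phi^*_{41}\cdot\Phi^*_{23}. \label{sum}
\end{equation}
The condition on $\bq^2$ holds for generic $\bk_i$, unless the two deformed particles are both massless and have parallel $\bk$. That case will not be used.

The dot in (\ref{sum}) is the sum over intermediate particles and their polarizations. The coefficient of $\prod_i\xi_i^{[h_i]}$ in $\Phi_{12}\cdot\Phi_{34}$ is $\sum_Xc_X(h_1+h_2)\Phi^{h_1,h_2}_{12X}\Phi^{h_3,h_4}_{34X}$, where
\begin{equation}
c_X(\pm2)=1,\qquad c_X(\pm1)=\begin{cases}1&\text{for a vector,}\\-1/(2m_X^2)&\text{for massive spin two.}\end{cases} \label{weights}
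\end{equation}
These follow by contracting tensors in the light-front triad. The minus sign arises because the longitudinal vector of the triad is odd under $p\to-p$. We shall not need $c_X(0)$.

For three spin-2 species define
\begin{equation}
G_{i;jk}=\Phi^{0,2}_{ijk},\qquad P_{j;ik}=\Phi^{2,0}_{ijk}. \label{GP}
\end{equation}
The Einstein vertex $(\epsilon_2\cdot\epsilon_3\,\epsilon_1\cdot p_2+\text{cyclic})^2$ has $G=1$ and $P=0$, and a vertex without derivatives contributes to neither. We regard $G_i$ and $P_i$ as matrices in their last two indices, and put
\[
C_i=G_i-\bar P_i,\qquad D_i=G_i+\bar P_i,\qquad \Delta^{h_1,h_2}_{ijX}=\Phi^{h_1,h_2}_{ijX}-\Phi^{-h_2,-h_1}_{jiX}.
\]
An index replaced by a vector $u\in\mathbb{R}^{\nu+1}$ is contracted with it, and $e_0$ is the unit vector of the massless species. We measure cubic couplings in units of $2/M_P$. The following facts are proved in the appendix.
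\begin{enumerate}
\item[(a)] $G_i$ is Hermitian, $P_i$ is symmetric, and $\Phi^{1,1}_{ijk}=G_{i;jk}+P_{j;ik}-G_{k;ji}$.
\item[(b)] $G_0=1$ and $P_0=0$. Also $G_{i;j0}=\delta_{ij}+w_{ij}$ and $P_{i;j0}=w_{ij}$, where $w$ is real and symmetric and $we_0=0$.
\item[(c)] $\Delta^{2,-2}_{ijX}=0$, and the three quantities
\[
\Delta^{0,0}_{ijX},\qquad\Delta^{2,-1}_{ijX},\qquad \Delta^{-1,0}_{ijX}+\tfrac12m_j^2\Delta^{-2,1}_{ijX}-m_X^2C_{j;iX}
\]
are antisymmetric in $i,j$. The term with $C$ is present only if $X$ has spin two.
\end{enumerate}
The matrix $w$ measures the non-minimal couplings of the massive fields to the Riemann tensor.

The equality of the two forms of (\ref{sum}) can be written as $F_{12,34}=F_{14,32}$, where
\[
F_{12,34}=\Phi_{12}\cdot\Phi_{34}-\Phi^*_{21}\cdot\Phi^*_{43}=\Delta_{12}\cdot\Phi_{34}+\Phi^*_{21}\cdot\Delta_{34}.
\]
We extract three equations from which all scalars and vectors disappear.

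First take species $(u,i,v,j)$ and $(h_1,h_2,h_3,h_4)=(0,2,0,-2)$. Only spin two is exchanged in either channel, and we get
\begin{equation}
G_uG_v-\bar P_uP_v=G_vG_u-\bar P_vP_u . \label{E1}
\end{equation}
Next take species $(i,j,u,u)$ and $h=(2,-2,0,0)$. Then $F_{12,34}=0$ by (c), and $F_{14,32}=0$ reads
\begin{equation}
P_uG_u=\bar G_uP_u . \label{E2}
\end{equation}
It suffices to derive these two equations for $u,v\perp e_0$, since (b) extends them to all $u,v$.

Finally let $x\perp e_0$. For species $(x,x,i,j)$ and $h=(2,-1,-2,1)$ no particle can be exchanged in $F_{14,32}$. Therefore
\[
\sum_Xc_X(1)\Phi^{1,-2}_{xxX}\Delta^{-2,1}_{ijX}=0 .
\]
Now take species $(x,x,y,y)$ and $h=(2,-1,-1,0)$. By (c) and the last equation, only the term $m_X^2C$ in $\Delta^{-1,0}$ contributes to $F_{12,34}$. By (a), $\Phi^{1,-2}_{xxk}=\Phi^{1,1}_{xkx}=P_{k;xx}$. Thus
\[
F_{12,34}=-\frac12\sum_kP_{k;xx}C_{y;yk},\qquad F_{14,32}=\sum_k\Big(P_{y;xk}\overline{\Phi^{1,1}_{yxk}}-\bar G_{y;xk}\Phi^{1,1}_{xyk}\Big).
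\]
Using (a) once more, we obtain
\begin{equation}
\sum_k\big(\bar G_{y;xk}G_{x;yk}-P_{y;xk}\bar P_{x;yk}\big)=\sum_k\Big(\bar C_{y;xk}G_{k;yx}+\frac12C_{y;yk}P_{k;xx}\Big). \label{E3}
\end{equation}

As a check, for one massive field with parity even couplings and no massless graviton, (\ref{E3}) becomes $CP=0$. The two branches are the Einstein vertex and the pseudo-linear vertex, in agreement with the two $E^6$ theories of \cite{BH1}.

\section{The Cubic Couplings}

No masses appear in (\ref{E1})--(\ref{E3}). We may therefore use a real orthonormal basis, containing $e_0$, in which $W=1+2w$ is diagonal. Call the eigenvalues $\mu_i$, so that $\mu_0=1$.

Equation (\ref{E1}) and the polarized form of (\ref{E2}) say that the two real-linear maps
\begin{equation}
\zeta\mapsto G_u\zeta-\bar P_u\bar\zeta,\qquad \zeta\mapsto G_v\zeta+\bar P_v\bar\zeta \label{maps}
\end{equation}
of $\mathbb{C}^{\nu+1}$ commute. By (b) they send $e_0$ to $u$ and to $Wv$. Applying their commutator to $e_0$ gives
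\begin{equation}
D_vu=C_uWv,\qquad\text{that is,}\qquad D_{i;kj}=\mu_iC_{j;ki}. \label{DC}
\end{equation}
By (a), $\re C_i$ and $\re D_i$ are symmetric and $\im D_{i;kj}=-\im C_{i;jk}$. Hence
\begin{equation}
\im C_{i;jk}=-\mu_i\im C_{j;ki},\qquad(1+\mu_i\mu_j\mu_k)\im C_{i;jk}=0, \label{imag}
\end{equation}
where the second equation follows by using the first three times.

\medskip
\noindent{\it The couplings are real.} Let $a\neq0$ be a basis index and put $z_k=C_{a;ak}$, so that $z_0=1$. The real part of (\ref{E3}) with $x=y=a$ is
\[
\re\sum_k\bar z_k\big(3D_{k;aa}+C_{k;aa}-4D_{a;ak}\big)=0 .
\]
By (\ref{DC}) and (\ref{imag}),
\[
D_{k;aa}=\mu_kz_k,\qquad D_{a;ak}=\mu_aC_{k;aa},\qquad \im C_{k;aa}=-\mu_k\im z_k .
\]
Also $\re D_{a;ak}=\re D_{a;ka}=\mu_a\re z_k$. If $\mu_a\neq0$ it follows that $\re C_{k;aa}=\re z_k$, and then
\begin{equation}
\sum_k\Big[(1+3\mu_k-4\mu_a)(\re z_k)^2+2\mu_k(1+2\mu_a)(\im z_k)^2\Big]=0 . \label{max}
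\end{equation}

Suppose that the smallest eigenvalue $\mu_a$ is negative. The first coefficient in (\ref{max}) is at least $1-\mu_a>0$. If $\im z_k\neq0$, then (\ref{imag}) gives $\mu_k=-1/\mu_a^2$. Since $\mu_k\geq\mu_a$ this requires $\mu_a\le-1$, and the second coefficient is positive too. As $z_0=1$, this contradicts (\ref{max}).

Therefore $W\geq0$. By (\ref{imag}), all $C_u$ and $D_u$ are real symmetric matrices. They obey
\[
[C_u,D_v]=0,\qquad C_ue_0=u,\qquad D_ve_0=Wv,
\]
and (\ref{E3}) takes the form
\begin{equation}
2\langle C_yx,D_xy\rangle+2\langle D_yx,C_xy\rangle=2\langle x,(D+C)_{C_yx}\,y\rangle+\langle x,(D-C)_{C_yy}\,x\rangle , \label{E3real}
\end{equation}
where the brackets now denote the scalar product of $\mathbb{R}^{\nu+1}$.

\medskip
\noindent{\it The couplings are diagonal.} The expression $\langle u,D_vD_{v'}e_0\rangle=\langle C_uD_ve_0,D_{v'}e_0\rangle$ is symmetric in $v,v'$. Hence $[D_v,D_{v'}]$ annihilates $e_0$, and so also every $u=C_ue_0$. The $D_v$ thus commute, and their joint eigenspaces $V_s$ are invariant under all $C_u$.

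Let $\Pi_s$ be the projector on $V_s$ and $g_s=\Pi_se_0$. Then
\begin{equation}
C_ug_s=\Pi_su, \label{unit}
\end{equation}
so $g_s\neq0$. The image of $W$ lies in the span of the $g_s$. We claim that each $V_s$ is one-dimensional.

Suppose that some $V_s$ is not. Write $g=g_s$, and let $I\neq0$ be the orthogonal complement of $g$ in $V_s$. Let $\beta$ be the eigenvalue of $D_g$ on $V_s$. It is positive, because
\[
\beta|g|^2=\langle g,Wg\rangle\geq\langle g,e_0\rangle^2=|g|^4 .
\]
A unit vector $x\in I$ is orthogonal to $e_0$ and to the image of $W$. So $Wx=0$, and $D_x=0$ by (\ref{DC}). With $y=g$, equations (\ref{E3real}) and (\ref{unit}) give
\[
2\beta=2\langle x,C_gx\rangle+\beta-\langle x,C_gx\rangle,\qquad\text{so that}\qquad\langle x,C_gx\rangle=\beta .
\]

We can choose $x$ so that the projection of $C_xx$ on $I$ equals $cx$ for some real $c$. This is a known property of real quadratic maps \cite{KY}. It is trivial if $\dim I=1$. If it failed in higher dimension, the normalized projection would be an even map of the unit sphere homotopic to the identity, whereas an even map has even degree.

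For this choice $C_xx=cx+g/|g|^2$, by (\ref{unit}). Equation (\ref{E3real}) with $y=x$ becomes
\[
0=\langle x,(3D+C)_{C_xx}\,x\rangle=c^2+\frac{4\beta}{|g|^2},
\]
which is impossible. This proves the claim, and (\ref{unit}) now gives
\[
C_{i;jk}=\sum_s\frac{g_{si}\,g_{sj}\,g_{sk}}{|g_s|^4}.
\]

\medskip
\noindent{\it The coupling to gravity is minimal.} Since $C_{i;jk}$ is real and totally symmetric, (\ref{max}) holds also when $\mu_a=0$, and its second term is absent. If the smallest eigenvalue were below $1$, all its coefficients would be positive. If the largest were above $1$, they would all be negative. Therefore $W=1$.

Equation (\ref{DC}) then gives $D=C$, so $P=0$ and $G=C$. This is (\ref{result}), with $O_{si}=g_{si}/|g_s|$. The product $G_uv$ makes the space of species into the algebra $\mathbb{R}\oplus\dots\oplus\mathbb{R}$, whose primitive idempotents are the $g_s$. An internal symmetry is an automorphism of this algebra and must permute them. This completes the proof of Theorem 2.

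\medskip
At fixed angle a tree amplitude has an expansion in integer powers of $E$. Thus in every theory obeying (i)--(iv) with a colored graviton, some spin-2 amplitude grows at least as $E^7$. The action (\ref{action}) obeys (i)--(iv) once its auxiliary fields are eliminated. For the matrix algebra with $N\geq2$, or for any non-trivial representation $\rho$ of a connected group, its growth is therefore exactly $E^7$.

The $E^7$ term also cannot be tuned to be small. Fix the spectrum and the action of the color group. Let the cubic couplings range over a bounded set, in units of $1/M_P$ and of a reference mass $m$, and let the contact terms be arbitrary. If the growth is $E^7$, the argument for (\ref{limit}) gives $R+\sum_i\mathbf{s}_i\cdot\bp_i$ in place of $R$, since only even powers of $E$ occur at fixed $\bp$. The $\mathbf{s}_i$ are the slopes of the $E^7$ terms at small angle.

If all the slopes tended to zero along a sequence of theories, a subsequence of the cubic couplings would converge to a colored solution of (\ref{sum}). We have shown that there is none. Some slope is thus bounded below by a constant times $1/(m^5M_P^2)$. In this sense $\Lambda_{7/2}$ is the highest scale available to colored gravitons with couplings of gravitational strength.

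\section{Conclusions}

One massless and $2N^2-1$ massive gravitons, the spin-2 spectrum proposed in \cite{Cham}, are described by the four-form action (\ref{action}) as an effective theory whose tree amplitudes remain small up to $\Lambda_{7/2}$. The construction works for any representation of any compact color group. Under assumptions (i)--(iv), no choice of higher derivative terms and no finite set of further particles removes the $E^7$ growth. A theory with $E^6$ growth has the helicity-two cubic couplings of a sum of Einstein actions, and its gravitons form a permutation representation. In particular, a finite part of a Kaluza-Klein tower on which a continuous isometry acts non-trivially cannot be completed, within this class, to a symmetric theory with scale $\Lambda_3$.

Three limitations remain. Color is a global symmetry of (\ref{action}), and we have not gauged it. The action is meant for perturbation theory about flat space; first order kinetic terms of this kind are expected to carry extra modes on general backgrounds \cite{Charged,Kinetic}, and we do not claim otherwise. Finally, assumption (iv) was used only to make $w$ real, and we have not been able to remove it.

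\section{Appendix}

We prove the statements (a), (b) and (c) of section 4.

\medskip
\noindent{\it The degree of $\Phi$.} In the first form of (\ref{sum}) take species $(i,j,i,j)$ and $h=(d,-2,-d,2)$, with $d=3$ or $4$. This monomial does not occur in $R$, which is at most quadratic in each $\bk$. Nor does it occur in $\Phi_{14}\cdot\Phi_{32}$, where it would need spin $d+2$. By (\ref{real}),
\[
\sum_X(-1)^{j_X}c_X(d-2)\,\big|\Phi^{d,-2}_{ijX}\big|^2=0 .
\]
By (\ref{weights}) all the weights have the same sign, so every term vanishes. Any monomial of $\Phi$ with $|h_1|\geq3$ is related to one of these by (\ref{real}) and the symmetry in the last two particles. Hence only $|h_1|\le2$ occurs in $\Phi$.

If $i=0$, then $R$ contains only $h_1=\pm2$, and the same argument applies with $d=1$. It gives
\begin{equation}
\Phi^{1,1}_{0jk}=\Phi^{1,-2}_{0kj}=0 . \label{dipole}
\end{equation}

\medskip
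\noindent{\it Proof of (c).} Evaluate the vertex of $i,j,X$ on
\begin{equation}
\begin{gathered}
p_1=\alpha n+\bk_1,\qquad p_2=\beta\bar n+\bk_2,\\
\epsilon_1=n,\qquad\epsilon_2=\bar n,\qquad\epsilon_3=an+b\bar n-\bK .
\end{gathered}\label{frame}
\end{equation}
With $\br=\bk_1+\bk_2$, the on-shell conditions for the third particle are
\[
2\alpha\beta=-\br^2-m_X^2,\qquad2ab=-\bK^2,\qquad\beta a+\alpha b=\bK\cdot\br .
\]
Since $\epsilon_1$ and $\epsilon_2$ occur with equal powers, boost invariance makes the vertex a polynomial in $\alpha\beta$, $ab$, $\beta a$, $\alpha b$ and the transverse vectors. It is therefore a polynomial in $\bk_1$, $\bk_2$, $\bK$ and $\sigma=\beta a-\alpha b$, homogeneous of degree $j_X$ in $(\bK,\sigma)$.

Put $\bK=\br+\bk_3$. The choice $\beta=1$, $b=-1$ gives $\Phi_{ijX}$, and has $\sigma=\bK\cdot\bk_3$. The choice $\alpha=1$, $a=-1$ gives $\Phi^*_{jiX}$, and has $\sigma=-\bK\cdot\bk_3$. Their difference is twice the part odd in $\sigma$, so
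\[
\Delta_{ijX}=(\br\cdot\bk_3-m_X^2)(\psi+\boldsymbol{\chi}\cdot\bk_3),
\]
where $\psi$ and $\boldsymbol{\chi}$ are polynomials in $\bk_1,\bk_2$. Both vanish for a scalar, $\boldsymbol{\chi}=0$ for a vector, and $\psi=\boldsymbol{\chi}\cdot\br$ for spin two.

Only $|h_1|,|h_2|\le2$ occur in $\Delta$. Inspecting the extreme monomials, we find that $\boldsymbol{\chi}$ is linear in $(\bk_1,\bk_2)$ and that
\[
\psi=\psi^0+\psi^+\xi_1\bar\xi_2+\psi^-\bar\xi_1\xi_2 .
\]
Hence $\Delta^{2,-2}=0$. For spin two, comparison with (\ref{GP}) gives
\[
\boldsymbol{\chi}\cdot\bk_3=(C_{i;jX}\xi_2-\bar C_{j;iX}\xi_1)\bar\xi_3+(\bar C_{i;jX}\bar\xi_2-C_{j;iX}\bar\xi_1)\xi_3 .
\]
The terms of $\Delta$ linear in $\bk_3$ then yield
\begin{gather*}
\Delta^{2,-1}=\Delta^{1,-2}=\psi^+,\qquad\Delta^{-2,1}=\Delta^{-1,2}=\psi^-,\\
\Delta^{-1,0}=\psi^0-\tfrac12m_j^2\psi^-+m_X^2C_{j;iX},\qquad\Delta^{0,1}=\psi^0-\tfrac12m_i^2\psi^--m_X^2C_{i;jX}.
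\end{gather*}
By definition $\Delta^{h_1,h_2}_{ijX}=-\Delta^{-h_2,-h_1}_{jiX}$. It follows that $\Delta^{0,0}$, $\psi^\pm$ and then $\psi^0$ are antisymmetric in $i,j$. This proves (c).

\medskip
\noindent{\it Proof of (a).} The matrix $G_i$ is Hermitian by (\ref{real}) and the symmetry of $\Phi$. Since $P_{k;ij}=\Phi^{2,-2}_{ijk}$, the equation $\Delta^{2,-2}=0$ says that $P_k$ is symmetric.

Now set $\xi_2=-\xi_1\neq0$. The coefficient of $\bar\xi_3^2$ in $\Phi_{ijk}$ is then
\[
\xi_1^2\big(G_{i;jk}-\Phi^{1,1}_{ijk}+P_{j;ik}\big).
\]
It is also the value of the vertex on (\ref{frame}) with $\beta=1$ and $\epsilon_3=f$. The interchange $(n,\bar n)\leftrightarrow(f,\bar f)$ is a complex Lorentz transformation of determinant one. It turns the polarizations into $(f,\bar f,n)$, with $n\cdot p_1=-n\cdot p_2=\xi_1$. By (\ref{GP}) the value of the vertex there is $\xi_1^2G_{k;ji}$. This proves (a).

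\medskip
\noindent{\it Proof of (b).} At $\bk_1=0$ the graviton in $\Phi_{0jk}$ has zero momentum if $m_j=m_k$, and is pure gauge otherwise. So (ii) gives $G_0=1$. A massless graviton in the second position has only $h_2=\pm2$, so $P_0=0$ and $\Phi^{1,1}_{j0k}=0$.

Put $w_{jk}=P_{j;k0}$. By (a), equation (\ref{dipole}) gives $G_{k;j0}=\delta_{jk}+w_{jk}$, while $\Phi^{1,1}_{j0k}=0$ gives $G_{j;0k}=G_{k;0j}$. As the $G_j$ are Hermitian, $w$ is symmetric, and $we_0=0$ because $P_0=0$. Finally, a vertex without the Levi-Civita tensor has $\Phi^*=\Phi$. So $w$ is real by (iv) and (\ref{real}).

\end{document}
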